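\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\para}[1]{\paragraph{#1}}
\newcommand{\TM}{\mathcal{M}}
\newcommand{\In}{\textsc{In}}
\newcommand{\Out}{\textsc{Out}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{General Computation using Lloyd's $k$-Means Method in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how hard it is to predict Lloyd's $k$-means method, which alternately assigns points to their nearest centers and moves each center to the mean of its points. The method is known to take exponential time in the plane, and to be PSPACE-complete to predict when the dimension is unrestricted. We prove that it is PSPACE-complete already in the plane, for distinct unweighted points, and with the initial centers chosen among the points. The proof simulates a space-bounded Turing machine at an amortized rate of one step per $O(1)$ iterations. Each tape cell carries its own copy of the finite control, and one distant cluster drives all cells with a periodic global signal. It follows that deciding whether two points end in the same cluster, whether a point ever changes cluster, or whether a given clustering is the output is PSPACE-complete. It is also PSPACE-hard to approximate the number of iterations, or the final cost, within exponential factors. If the points may have weights written in binary, hardness persists under $k$-means++ seeding.
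\end{abstract}

\section{Introduction}
Lloyd's method~\cite{Lloyd} is the standard heuristic for $k$-means clustering. Starting from $k$ centers, it sends every data point to the nearest center, replaces every center by the mean of the points it received, and repeats until nothing moves. It finds only a local optimum, and which one it finds depends on the whole run. This paper asks whether the outcome can be determined without following the run, in the simple case of points in the plane.

\para{Motivation and Previous Work.}
On $N$ points in $\mathbb{R}^d$ the method stops after $N^{O(kd)}$ iterations~\cite{IKI}, and its smoothed running time is polynomial~\cite{AMR}. Arthur and Vassilvitskii~\cite{AV06} gave a superpolynomial worst-case lower bound in growing dimension. Vattani~\cite{Vattani} improved it to $2^{\Omega(k)}$ iterations in the plane. A long run need not be hard to predict, however, and Vattani's run has an explicit description. Roughgarden and Wang~\cite{RW} showed that the method can solve PSPACE-complete problems. Their theorem places no bound on the dimension. This leaves open whether prediction is still PSPACE-complete in the plane, and we know of no earlier hardness result for it in any fixed dimension.

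\subsection{Our Focus and Results}
We settle this question for unweighted points in the plane, and hence in every fixed dimension $d\ge2$. Table~\ref{tab:results} summarizes the results.

\begin{table}[t]\small\centering\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|c|}\hline
Dimension & Question & Result & Ref.\\ \hline\hline
unrestricted & outcome & PSPACE-complete & \cite{RW}\\ \hline
2 & number of iterations & can be $2^{\Omega(k)}$ & \cite{Vattani}\\ \hline\hline
2 & outcome & \textbf{PSPACE-complete} & Thm.~\ref{thm:pspace}\\ \hline
2 & number of iterations & \textbf{PSPACE-hard within $2^{\Omega(k)}$} & Thm.~\ref{thm:approx}\\ \hline
2 & final cost & \textbf{PSPACE-hard within $2^{\mathrm{poly}(N)}$} & Thm.~\ref{thm:approx}\\ \hline
2 & outcome after $k$-means++, binary weights & \textbf{PSPACE-hard} & Cor.~\ref{cor:seed}\\ \hline
3 & outcome, spread $O(N)$ & \textbf{PSPACE-complete} & Cor.~\ref{cor:spread}\\ \hline
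\end{tabular}
\caption{Predicting Lloyd's method on $N$ points with $k$ centers. Bold entries are proved here. Only Corollary~\ref{cor:seed} uses weighted points.}\label{tab:results}
\end{table}

\para{Turing Machine Simulation.}
The main construction (Section~\ref{sec:sim}) simulates a machine with $n$ tape cells using $O(n)$ clusters. Its architecture comes from the work of Avila-Jimenez et al.~\cite{Tilt} on tiles moved by global forces. They drive a whole board with one fixed cycle of commands, and they repeat the finite control in every tape cell so that nothing has to travel far. We use both ideas. In our gadgets a wire of length $p$ needs a number of points exponential in $p$, so short wires are what keeps the instance polynomial. The global force comes from a single far-away cluster that borders every tape cell. Lloyd's method has no outside operator, so the instance must also generate the cycle itself.

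\para{Complexity: Co-Clustering, Relocation, Reconfiguration.}
The simulation makes these three prediction problems PSPACE-complete. It also gives the two inapproximability results (Section~\ref{sec:complexity}).

\para{Seeding and Spread.}
Section~\ref{sec:ext} extends the hardness to $k$-means++ seeding on weighted points, and to three-dimensional inputs of linear spread.

\subsection{Additional Related Work}
Our clock is a chain of geometrically scaled gadgets, each of which runs the next one twice. That scheme is Vattani's~\cite{Vattani}, building on the reset widgets of~\cite{AV06}, although our gadgets are different. Powering a general computation by a counter inside a descent process was done by Orponen~\cite{Orponen} for symmetric threshold networks and by Fearnley and Savani~\cite{FS} for the simplex method. Directing information flow by decreasing weights is common in local search reductions~\cite{SY}. Turning a Turing machine into a cellular automaton is classical~\cite{Smith}. Hardness is also known for two different problems: optimal $k$-means clustering in the plane~\cite{MNV}, and Hartigan's single-point heuristic in unrestricted dimension~\cite{MMRS}.

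\section{Preliminaries}\label{sec:prelim}

\textbf{Lloyd's Method.}
An instance is a finite multiset of rational points together with $k$ initial centers. An \emph{iteration} assigns each point to its nearest center and then moves each center to the mean of its cluster. The method stops when no center moves, after which further iterations would change nothing. The \emph{cost} is the sum of squared distances from the points to their centers, and it never increases. For definiteness, ties go to the lowest index and the center of an empty cluster stays put. No hardness proof below depends on these conventions.

\textbf{Problems.}
\emph{Co-clustering} asks whether two given points lie in the same final cluster. \emph{Relocation} asks whether a given point ever changes cluster. \emph{Reconfiguration} asks whether the final clustering equals a given partition. Every center is an initial center or the mean of a set of points, so the run can be followed in polynomial space. All three problems are therefore in PSPACE.

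\textbf{Turing Machine.}
Fix a deterministic one-tape machine $\TM$ that halts on every input without leaving the $n$ input cells (end markers included). By padding, some such machine decides a PSPACE-complete language. We assume that $\TM$ erases its tape and halts on cell 1, and we treat a halting configuration as its own successor. It halts within $T=2^{O(n)}$ steps. Its configurations are $C_0,C_1,\dots$. All constants may depend on $\TM$.

Encode the symbol of cell $i$, and the state if the head is there, by a block $X_i$ of $O(1)$ bits. One step replaces $X_i$ by $f_i(X_{i-1},X_i,X_{i+1})$. Here $f_i$ is one of three fixed functions, for the first, the inner, and the last cells. We include in $X_1$ a bit $\alpha$ that is $0$ exactly in the rejecting configuration.

\textbf{Repeated Points.}
We work with multisets and remove the repetitions at the end, as in~\cite{Vattani}.

\begin{lemma}\label{lem:distinct}
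Given an instance whose initial centers are data points, one can perturb and rescale it in polynomial time so that the points are distinct and integral and the initial centers are still data points. The new run has the same clusterings as the old one, without ties, for as long as the old run has no tie and no empty cluster.
\end{lemma}
\begin{proof}
Scale the $N$ points to integer coordinates of absolute value at most $B$. Centers are means of points, so two unequal squared distances from a point to centers differ by at least $N^{-4}$. Move each point by at most $\zeta=1/(100BN^4)$, to distinct rational positions of polynomial bit length. The mean of any subset moves by at most $\zeta$, so each such squared distance changes by at most $13B\zeta$. Strict comparisons are preserved, and the claim follows by induction on the iterations. Finally, clear denominators.
\end{proof}

\section{Space-Bounded Turing Machine Simulation}\label{sec:sim}

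\begin{theorem}\label{thm:sim}
From an input of length $n$ for $\TM$, one can compute in polynomial time a set of $n^{O(1)}$ distinct points of $\mathbb{Z}^2$ and $k=O(n)$ initial centers among them, on which Lloyd's method meets no tie and no empty cluster, and simulates $\TM$ at an amortized rate of one step per $O(1)$ iterations.
\end{theorem}

\emph{Simulates} means the following. Each tape cell has $O(1)$ designated points. For each $\nu$ up to the halting time there is an iteration $t_\nu=O(n+\nu)$, increasing with $\nu$, at which the clusters of the designated points of each cell determine that cell's content in $C_\nu$.

\para{Design.}
Each cluster is pinned in place by a heavy anchor. A bit is a light point lying almost on the boundary between two clusters. When it changes sides it moves both centers slightly, and this can tip other such points. To first order the result is a threshold network whose couplings are inner products of vectors in the plane. Orthogonal vectors do not interact, which lets wires cross. Heavy points control light ones, so information normally flows from heavy to light. A \emph{latch} sends information the other way: a heavy point is brought to the edge of switching, and a light point decides whether it switches. A clock resets the latches for reuse.

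\subsection{Simulation Construction}

\para{Switch Networks.}
A \emph{switch network} consists of \emph{sites} and \emph{switches}. A site is a rational point $A$ with a positive integer \emph{weight} $w_A$. We write $\sigma_A>0$ for its distance to the nearest other site. A switch $e$ has a \emph{tail} site $A$, a \emph{head} site $B$, a positive integer \emph{mass} $\mu_e$, a rational \emph{threshold} $\theta_e$, and a rational \emph{position} $P_e$ with $|P_e-A|=|P_e-B|=:\rho_e$. Its \emph{directions} at its two ends are
\[ v_{e,A}=P_e-A,\qquad v_{e,B}=B-P_e .\]
A \emph{state} $s$ gives each switch a bit $s_e$. The \emph{owner} of $e$ is its tail if $s_e=0$ and its head if $s_e=1$. Define
\[
J_{ef}=\sum_{A\text{ an end of both }e\text{ and }f}\frac{\mu_f\ip{v_{e,A}}{v_{f,A}}}{w_A},
\qquad \varphi_e(s)=\sum_f J_{ef}s_f-\theta_e ,
\]
where the last sum includes $f=e$. From an initial state $s^0$, all switches update at once: $s^{t+1}_e=1$ if and only if $\varphi_e(s^t)>0$. For an integer $K\ge2$, the network is \emph{$K$-regular} if:
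\begin{itemize}\setlength\itemsep{0em}
\item[(R1)] at each site, the weight and the total mass of the incident switches are each at most $K$;
\item[(R2)] $\rho_e\le K\sigma_A$ for both ends $A$ of each switch $e$;
\item[(R3)] $|P_e-C|\ge(1+1/K)\rho_e$ for each site $C$ that is not an end of $e$;
\item[(R4)] $\rho_e^2/K\le|\varphi_e(s)|\le K\rho_e^2$ for each switch $e$ and each state $s$.
\end{itemize}
These conditions are local, so different parts of a network may have very different scales.

Given an integer $H$, we turn the network into an instance with one initial center at each site and three kinds of points.
\begin{itemize}\setlength\itemsep{0em}
\item \emph{Anchors}: $w_AH$ copies of each site $A$.
\item \emph{Switch points}: for each switch $e$ from $A$ to $B$, $\mu_e$ copies of
$Q_e=P_e+\dfrac{\varphi_e(s^0)}{H|B-A|^2}(B-A)$.
\item \emph{Counterweights}: for each switch $e$ with initial owner $A$, $8K\mu_e$ copies of $A-(Q_e-A)/(8K)$. These belong to $A$.
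\end{itemize}

\begin{lemma}\label{lem:real}
There is an absolute constant $c_0$ with the following property. If the network is $K$-regular and $H\ge K^{c_0}$, then iteration $t$ of Lloyd's method assigns anchors and counterweights to their own sites, and $Q_e$ to its owner in $s^t$, without ties. The center of $A$ stays within $\sigma_A/(20K)$ of $A$.
\end{lemma}
\begin{proof}
Write $O^*(x)$ for a quantity of size at most $K^{O(1)}x$, with an absolute exponent. For a switch $e$ from $A$ to $B$ we have $\sigma_A\le|A-B|\le2\rho_e\le2K\sigma_A$, and likewise for $B$. So these lengths are comparable up to factors $K^{O(1)}$, and (R4) gives $Q_e-P_e=O^*(\rho_e/H)$.

Consider the clustering described by a state $s$, and let $A+\delta_A$ be the mean of the cluster of $A$. That cluster has $w_AH+O^*(1)$ points. The counterweights cancel the moment about $A$ of the switches that $A$ owns in $s^0$. Hence $\delta_A=0$ when $s=s^0$, which matches the initial centers. In general,
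\begin{equation}\label{eq:delta}
\delta_A=-\frac1{w_AH}\sum_{f\text{ at }A}\mu_f(s_f-s^0_f)\,v_{f,A}+O^*(\sigma_A/H^2).
\end{equation}
The sign is the same whether $A$ is the head or the tail of $f$, by the definition of $v_{f,A}$. For $c_0$ large we get $|\delta_A|\le\sigma_A/(20K)$ and $|Q_e-P_e|\le\rho_e/(20K)$. We now check the next assignment.

An anchor or counterweight of $A$ is within $\sigma_A/4$ of $A$. Any other site $C$ has $|A-C|\ge\max(\sigma_A,\sigma_C)$. So the point stays with $A$.

Let $e$ go from $A$ to $B$, let $C$ be a third site, and put $\Delta=|P_e-C|$. Then $\sigma_C\le|C-A|\le2\Delta$. By (R3), the distance from $Q_e$ to the center of $C$ is at least $\Delta(1-\frac3{20K})>\rho_e(1+\frac1{2K})$. Its distance to the center of $A$ is at most $\rho_e(1+\frac3{20K})$. So $Q_e$ goes to $A$ or to $B$. Since $|Q_e-A|^2-|Q_e-B|^2=2\varphi_e(s^0)/H$, equation~\eqref{eq:delta} gives
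\begin{align*}
|Q_e-A-\delta_A|^2-|Q_e-B-\delta_B|^2
&=\tfrac2H\varphi_e(s^0)-2\ip{v_{e,A}}{\delta_A}-2\ip{v_{e,B}}{\delta_B}+O^*(\rho_e^2/H^2)\\
&=\tfrac2H\varphi_e(s)+O^*(\rho_e^2/H^2).
\end{align*}
By (R4), for $c_0$ large this is nonzero and has the sign of $\varphi_e(s)$. Induction on $t$ finishes the proof.
\end{proof}

\para{Signals.}
The network will implement the following system of Boolean \emph{signals}. They evolve in discrete \emph{rounds}, and a prime denotes the value in the next round. Choose $m=\Theta(n)$ with $2^m>T$.

The \emph{clock} has levels $j=1,\dots,m$. Level $j$ receives a request $r_j$ and reports completion on $d_j$. The top request $r_m$ is constantly $1$. The rules are
\begin{equation}\label{eq:clock}
\begin{gathered}
r_{j-1}'=r_j\wedge(\neg x_j\vee y_j),\qquad d_j'=r_j\wedge y_j\wedge z_j,\\
x_j'=r_j\wedge(x_j\vee z_j),\qquad y_j'=x_j\wedge(y_j\vee\neg z_j),\qquad z_j'=r_{j-1}\wedge(z_j\vee d_{j-1}).
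\end{gathered}
\end{equation}
The \emph{tape} is level $0$, and $r_0$ is its global signal. Cell $i$ has bits $u_i,h_i$ and blocks $X_i,Y_i$. With operations applied bitwise to blocks, the rules are
\begin{equation}\label{eq:tape}
\begin{gathered}
u_i'=r_0,\qquad h_i'=\neg r_0\vee u_i,\qquad Y_i'=\neg h_i\wedge f_i(X_{i-1},X_i,X_{i+1}),\\
X_i'=h_i\wedge(X_i\vee Y_i),\qquad d_0'=r_0\wedge\alpha .
\end{gathered}
\end{equation}
In round $0$ the blocks $X_i$ encode $C_0$, we have $h_i=r_m=1$, and all other signals are $0$.

The signals $x_j,y_j,z_j$ and the bits of $X_i$ are called \emph{stored}. Each has a rule $\xi'=\mathrm{en}\wedge(\xi\vee\mathrm{dat})$, with an \emph{enable} signal and a \emph{data} literal. The other signals are \emph{plain}. Order the signals of a clock level, and of the tape, as
\begin{equation}\label{eq:order}
r_j,\ x_j,\ y_j,\ r_{j-1},\ z_j,\ d_j \qquad\text{and}\qquad r_0,\ (u_i)_i,\ (h_i)_i,\ (X_i)_i,\ (Y_i)_i,\ d_0 .
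\end{equation}
A plain signal depends only on earlier entries, and the enable of a stored signal is an earlier entry. Thus all feedback passes through stored signals and their data inputs.

\subsection{Gadgets}

Gadgets are drawn on the unit square lattice. A site is a lattice point and a switch is a directed lattice edge. The position of a switch is the midpoint of its edge, or is \emph{shifted} from the midpoint by $1/4$, perpendicular to the edge. An eastward switch thus has directions $\frac14(2,0)$ or $\frac14(2,\pm1)$.

Table~\ref{tab:gadgets} lists the gadgets, which may be rotated and reflected. It also says which switches each outgoing switch \emph{reads}. A \emph{Latch} consists of a Hub and a Sensor, which are the tail and the head of the switch $\ell$.

\begin{table}[t]\small\centering\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|l|}\hline
Gadget & Incoming & Outgoing & Reading & Intended rule\\ \hline\hline
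Relay & $f:(2,0)$ & $e:(2,0)$ & $e$ reads $f$ & $e'=f$\\ \hline
Bend & $f:(2,0)$ & $e:(\pm1,2)$ & $e$ reads $f$ & $e'=f$ for $+$, \ $e'=\neg f$ for $-$\\ \hline
Fork & $f:(2,0)$ & $e_1:(2,0)$, $e_2:(1,2)$ & $e_i$ reads $f$ & $e_i'=f$\\ \hline
And & $f_1:(2,0)$, $f_2:(0,2)$ & $e:(2,1)$ & $e$ reads $f_1,f_2$ & $e'=f_1\wedge f_2$\\ \hline
Crossing & $f_1:(2,0)$, $f_2:(0,2)$ & $e_1:(2,0)$, $e_2:(0,2)$ & $e_i$ reads $f_i$ & $e_i'=f_i$\\ \hline
Hub & $c:(2,-1)$ & $\ell:(2,0)$, $o:(1,2)$ & $\ell$ reads $c$, $o$ reads $\ell$ & $o'=\ell$\\ \hline
Sensor & $\ell:(2,0)$, $a:(-2,0)$ & none & none & $\ell'=c\wedge(\ell\vee o\vee\neg a)$\\ \hline
\end{tabular}
\caption{The gadgets. Each vector is four times the direction of the switch at the gadget's site. Either switch of a Relay may be shifted, when a neighboring gadget requires it. Note that $f_1\perp f_2$ in an And and in a Crossing, and that $c\perp o$ in a Hub.}\label{tab:gadgets}
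\end{table}

\subsubsection{Wiring}
Write the rule of each plain signal as a formula over $\wedge$ and $\neg$, and build it from And gadgets. Give each stored signal a Latch, with its enable arriving on $c$ and its negated data literal arriving on $a$. Each signal $\xi$ has a \emph{carrier} $e_\xi$. This is the switch $\ell$ if $\xi$ is stored, and a switch at the output of its formula if $\xi$ is plain. A tree of Forks starts at $e_\xi$ (passing through $o$ if $\xi$ is stored) and sends a separate wire to each use of $\xi$.

Wires consist of Relays and Bends. Each wire has a reserved Bend, which negates if a negation is needed there. All other Bends copy. The last wire before each use also has a reserved straight piece. Any finite wiring diagram can be drawn in this way: place the gadgets far apart, give each wire its own rows and columns, and put a Crossing wherever two wires meet. We keep Bends, Crossings, reserved pieces and the other non-Relay gadgets several units apart.

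\subsubsection{Modules}
There is one \emph{module} for each level $j=0,\dots,m$, drawn in its own coordinates. It has two \emph{ports} on the vertical axis. The port \In\ lies at least one unit above all other sites of the module and receives $r_j$. The switches leaving \In\ are called \emph{taps}. The port \Out\ lies at least one unit below all other sites. It is a Sensor, entered from directly above by an unshifted switch that carries $\neg d_j$. In the final network, module $j$ is scaled about the origin by $\lambda^j$, for an integer $\lambda$ chosen below.

\para{Clock Modules.}
For $j\ge1$, module $j$ is a constant-size drawing of~\eqref{eq:clock}. Its only tap is an unshifted downward lattice edge into a Relay. The origin is left free, since the smaller modules sit there. Two switches, called \emph{links}, lead from module $j$ into module $j-1$.
\begin{itemize}\setlength\itemsep{0em}
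\item One carries $r_{j-1}$ straight down from a Relay at $(0,1)$ to the port \In\ of module $j-1$. The taps of that module read this link.
\item The other is the switch $\ell$ of the Latch for $z_j$. It goes straight up from a Hub at $(0,-1)$ to the port \Out\ of module $j-1$, which serves as its Sensor.
\end{itemize}
Each link is positioned midway between its ends and counts as part of module $j$. All other wiring stays away from the origin. No link enters module $m$. Its tap reads nothing and is the carrier of $r_m$. We call the switch entering its port \Out\ the \emph{answer switch} $e^*$.

\para{Tape Module.}
Module $0$ is a row of $n$ constant-size rectangles, one per cell, each a drawing of~\eqref{eq:tape} for that cell. Wires carrying $X_i$ cross into the two neighboring rectangles at fixed rows. The first rectangle also computes $d_0$ and lies above \Out. Cell $i$ receives $r_0$ at a site $T_i=(\beta_i,0)$, with $0\le\beta_1<\dots<\beta_n=O(n)$. From there an unshifted edge leads straight down. All other sites of the cells have height at most $-1$.

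Choose an integer $D=O(n)$ with $D\ge2\beta_n$, such that the cells, the port \Out, and every clock module lie within distance $D$ of the origin in their own coordinates. Place \In\ at $(0,D)$. The cluster of this site supplies the global force. The tap from \In\ to $T_i$ has position
\[ \Bigl(\beta_i,\ \frac{\beta_i^2+D^2}{2D}\Bigr),\]
which is equidistant from its ends, with $D/2\le\rho\le5D/8$. Its direction at $T_i$ is straight down, so $T_i$ acts as a Relay. Its direction at \In\ has downward component at least $3D/8\ge\rho/2$.

\para{Equal Delays.}
Each use of a signal $\xi$ in the rule of a signal $\tilde\xi$ gives a path of switches $e_\xi=f_0,f_1,\dots,f_p=e_{\tilde\xi}$. Each switch on it reads the previous one, except that the path for a data input ends with the step from $a$ to $\ell$. Cells are wired only to their neighbors and to their own tap. Hence all these lengths $p$, and the length of the path from $e_{d_m}$ to $e^*$, are at most a constant $L\ge2$ independent of $n$ and $m$.

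For each use, cut an edge in the middle of its reserved straight piece into $L-p+1$ equal switches, positioned at their midpoints. The new sites are Relays with shorter direction vectors. A reserved piece lies on only one path, so now every use has a path of length exactly $L$.

\subsubsection{Masses, Weights and Thresholds}
The \emph{depth} of a switch is the largest number of steps in a chain that ends at it, stays in its module, and in which each switch reads the previous one. Recall that $\ell$ does not read $a$, and that a chain cannot change wires at a Crossing. By~\eqref{eq:order}, all depths are at most a constant $R$. Set
\[
\kappa=80L^2,\qquad W=\kappa^R,\qquad \lambda=32(n+2)DW,\qquad \mu_e=\kappa^{R-\mathrm{depth}(e)}\le W .
\]
Every Sensor, including each port \Out, has weight $\lambda W$. All other sites have weight $1$.

\begin{lemma}\label{lem:gadgets}
The thresholds can be chosen in polynomial time so that the network is $K$-regular with $K=n^{O(1)}$, and so that the following holds in every state. Every switch obeys its rule in Table~\ref{tab:gadgets}, every tap copies the link that it reads, and the tap of module $m$ becomes $1$.
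\end{lemma}
\begin{proof}
Fix a switch $e$ of module $j$ and measure lengths in units of $\lambda^j$. Call $J_{ef}$ \emph{useful} if $e$ reads $f$, and let the \emph{noise} be the sum of $|J_{ef}|$ over all other $f$. We first find $\iota_e>0$ such that
\begin{equation}\label{eq:noise}
\text{each useful $J_{ef}$ has $|J_{ef}|\ge\iota_e$, and the noise is at most $\iota_e/4$.}
\end{equation}

\emph{Switches other than taps.} Take $\iota_e=20\mu_e$. In module $j$, the direction vectors of such switches have length at most $1$, and those of links have length between $1/4$ and $1/2$. If $e$ reads $f$, they meet at the tail of $e$, which has weight $1$. Their directions there have inner product at least $1/(4L^2)$ in absolute value, and $\mu_f\ge\kappa\mu_e$. So $|J_{ef}|\ge20\mu_e$.

At the tail of $e$, consider the switches that $e$ does not read and that are not orthogonal to it. These are $e$ itself and at most one other outgoing switch, of mass at most $\mu_e$. They contribute at most $2\mu_e$. The head contributes at most $3\mu_e$, by the following cases.
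\begin{itemize}\setlength\itemsep{0em}
\item The head is a Sensor. It has two switches, with directions of length at most $1$ and at most $\lambda$. They contribute at most $(W+W\lambda)/(\lambda W)\le2$.
\item The head is the port \In\ of module $j-1$. Then $e$ contributes at most $\mu_e$, and the taps contribute at most $nWD/\lambda\le1$ in total.
\item The head is any other gadget. By Table~\ref{tab:gadgets}, the switches there that are not orthogonal to $e$ are $e$ itself and at most two switches that read $e$. Each has mass at most $\mu_e$.
\end{itemize}
So the noise is at most $5\mu_e$, which proves~\eqref{eq:noise}.

\emph{Taps.} Take $\iota_e=\lambda\rho_e/8$. The link read by $e$, if there is one, points straight down and has radius at least $\lambda/4$. The direction of $e$ has downward component at least $\rho_e/2$. So their coupling is at least $\iota_e$. The noise has at most $n$ terms at \In\ and two at the head, each at most $WD\rho_e$. Its total is at most $(n+2)WD\rho_e=\iota_e/4$.

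\emph{Thresholds.} If $e$ is not the switch $\ell$ of a Latch, put
\[\theta_e=\sum_{f\text{ read by }e}\max(J_{ef},0)-\iota_e/2 .\]
Suppose each switch $f$ read by $e$ has $s_f=1$ if $J_{ef}>0$ and $s_f=0$ if $J_{ef}<0$. Then $\varphi_e\ge\iota_e/4$ by~\eqref{eq:noise}. In every other case $\varphi_e\le-\iota_e/4$. All useful couplings are positive except at a negating Bend, so this is the required rule.

The switch $\ell$ of a Latch meets only $c$, $o$, $a$ and itself. We have $J_{\ell c},J_{\ell\ell},J_{\ell o}>0$ and $J_{\ell a}<0$, also when $\ell$ is a link. Put $\eta=\min(J_{\ell\ell},J_{\ell o},|J_{\ell a}|)$ and $\theta_\ell=J_{\ell c}+J_{\ell a}+\eta/2$. Then
\[
\varphi_\ell=J_{\ell c}(s_c-1)+J_{\ell\ell}s_\ell+J_{\ell o}s_o+|J_{\ell a}|(1-s_a)-\eta/2 .
\]
If $s_c=0$, this is at most $-3\iota_\ell/4$ by~\eqref{eq:noise}. If $s_c=1$, it is at least $\eta/2$ when $s_\ell\vee s_o\vee\neg s_a$ holds, and equals $-\eta/2$ otherwise. This is the required rule. Moreover $\eta=\Omega(\lambda^{-2})$.

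\emph{Regularity.} In the units of module $j$, we have $1/(2L)\le\rho_e\le D$. All couplings and thresholds of $e$ are $n^{O(1)}$, and the margins just found are $n^{-O(1)}$. This gives (R4). Condition (R1) is immediate. Condition (R2) holds because, in the units of a site's own module, $\sigma_A\ge1/L$ and each incident switch has radius at most $\lambda$.

For (R3), the sites of smaller modules lie within $D/\lambda<0.01$ of the origin, and those of larger modules lie at distance at least $\lambda$ from it. There are four kinds of switches.
\begin{itemize}\setlength\itemsep{0em}
\item A lattice switch has radius at most $\sqrt5/4<0.56$. It is at distance at least $\sqrt{13}/4>0.9$ from every lattice point other than its ends, and in a clock module the origin is such a point. Sites added on a cut edge are close only to the two unshifted collinear edges next to it, which have radius $1/2$. They are at distance at least $1/2+1/L$ from the positions of those two switches.
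\item A switch on a cut edge is at distance at least $\min(3\rho_e,1)$ from every third site, and $\rho_e\le1/2$.
\item A tap of module $0$ lies directly above $T_i$. Every other site of the cells is at squared distance at least $\rho_e^2+1$ from it, and $\rho_e\le D$.
\item A link lies on the vertical axis and has radius at most $1/2$. Its head is the highest or the lowest site of all smaller modules, by at least $1/\lambda$. So all other sites of those modules are at distance at least $\rho_e+1/\lambda$. The remaining third sites are at distance at least $1$.
\end{itemize}
In each case (R3) holds with $K=n^{O(1)}$.
\end{proof}

\subsection{Execution Walkthrough}
In the initial state $s^0$, each carrier holds the value of its signal in round $0$. Every other switch holds the value that its rule computes from the switches it reads. This is well defined, since following reads backwards always leads to carriers.

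\begin{lemma}\label{lem:delay}
For each signal $\xi$ and each $t\ge0$, the carrier $e_\xi$ has the value $\xi(\lceil t/L\rceil)$ in $s^t$.
\end{lemma}
\begin{proof}
Put $s^t=s^0$ for $t<0$. Then non-carriers obey their rules at all times, and carriers obey theirs for $t\ge1$. We use induction on $t$. Let $\tau L<t\le(\tau+1)L$ with $\tau\ge0$. Every use has a path of length $L$, and at time $t-L$ the carriers hold their values of round $\tau$. So the carrier of a plain signal gets the value $\xi(\tau+1)$.

For a stored signal, $o$ repeats $\ell$ one step later, so
\[ s^t_\ell=\mathrm{en}(\tau)\wedge\bigl(s_\ell^{t-1}\vee s_\ell^{t-2}\vee\mathrm{dat}(\tau)\bigr).\]
For $t=\tau L+1$, both earlier values equal $\xi(\tau)$ because $L\ge2$. The result is $\xi(\tau+1)$. For later $t$ in the range, $s_\ell^{t-1}=\xi(\tau+1)$ and $s_\ell^{t-2}\in\{\xi(\tau),\xi(\tau+1)\}$. The result is again $\xi(\tau+1)$.
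\end{proof}

It remains to follow the signals. Regard all clock signals and $d_0$ as $0$ in negative rounds. Level $j$ is \emph{called} in round $p$ if $r_j(p-2)=r_j(p-1)=0$ and $r_j(p)=1$. The call \emph{returns} in the first round $q\ge p$ with $d_j(q)=1$, if there is one. The call is \emph{held} if $r_j$ stays $1$ until it returns, or forever if it does not return. Level $m$ has one held call, in round $0$.

\begin{lemma}\label{lem:clock}
Suppose level $j\ge1$ has a held call in round $p$. Then level $j-1$ has a held call in round $p+1$. If that call returns in round $q$, level $j-1$ has a second held call in round $q+6$. If the second call returns in round $\bar q$, the call of level $j$ returns in round $\bar q+2$. If either of the two calls fails to return, so does the call of level $j$. There is no other rise of $r_{j-1}$ before the next rise of $r_j$.
\end{lemma}
\begin{proof}
Since $r_j$ is $0$ in rounds $p-2$ and $p-1$, both $r_{j-1}$ and $x_j$ are $0$ in rounds $p-1$ and $p$. Hence $y_j=z_j=d_j=0$ in round $p$. As long as $r_j=1$, the rules~\eqref{eq:clock} give the following values.
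\[
\begin{array}{c|cccccccc}
\text{round} & p+1,\dots,q & q+1 & q+2 & q+3 & q+4 & q+5 & q+6,\dots,\bar q & \bar q+1,\dots\\ \hline
r_{j-1} & 1&1&1&0&0&0&1&1\\
z_j & 0&1&1&1&0&0&0&1\\
x_j & 0&0&1&1&1&1&1&1\\
y_j & 0&0&0&0&0&1&1&1
\end{array}
\]
The conjunction $y_j\wedge z_j$ first holds in round $\bar q+1$. So $d_j$ first equals $1$ in round $\bar q+2$, and $r_j$ is indeed $1$ until then. If a call of level $j-1$ does not return, its column persists forever. The last column persists until $r_j$ falls. After that, $r_{j-1}$ falls and stays $0$ until $r_j$ rises again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
By Lemma~\ref{lem:clock} and downward induction on $j$, every rise of every $r_j$ is a held call. The calls traverse a complete binary tree of height $m$ in depth-first order, for as long as the calls of level $0$ return. Let $p_0<p_1<\cdots$ be the rounds in which level $0$ is called. Then $p_0=m$, and consecutive calls are at least $7$ rounds apart.

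By~\eqref{eq:tape}, the bits $h_i$ are $0$ exactly in the rounds $p_\nu+1$. Suppose the tape holds $C_\nu$ in round $p_\nu$. It still holds $C_\nu$ in round $p_\nu+1$. In round $p_\nu+2$ the blocks $X_i$ are zero and the blocks $Y_i$ encode $C_{\nu+1}$. From round $p_\nu+3$ until the next call, the blocks $X_i$ encode $C_{\nu+1}$ and the blocks $Y_i$ are zero. By induction, the tape holds $C_\nu$ in round $p_\nu$ whenever that call occurs.

If $C_\nu$ is not rejecting, then $\alpha(p_\nu)=1$ and the call returns in round $p_\nu+1$. If $C_\nu$ is rejecting, then $\alpha$ stays $0$ and the call never returns. Since $2^m>T$, there are two possible outcomes.
\begin{itemize}\setlength\itemsep{0em}
\item If $\TM$ accepts, all $2^m$ calls return. Eventually all clock signals, including $d_m$, are permanently $1$.
\item If $\TM$ rejects, the traversal stops at the rejecting configuration and $d_m$ is always $0$.
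\end{itemize}

For the rate, let $2^g$ be the largest power of two dividing $\nu\ge1$. Between rounds $p_{\nu-1}$ and $p_\nu$, the leaf returns ($1$ round), $g$ further levels return ($2g$ rounds), a second call is issued ($6$ rounds), and it descends $g$ levels ($g$ rounds). So $p_\nu-p_{\nu-1}=7+3g$. The values of $g$ for $1,\dots,\nu$ sum to at most $\nu$. Hence
\begin{equation}\label{eq:rate}
p_\nu\le m+10\nu .
\end{equation}

Apply Lemma~\ref{lem:real} to the network of Lemma~\ref{lem:gadgets}, with $H=K^{c_0}$. There are $O(n+m)=O(n)$ sites and $n^{O(1)}$ points, and all coordinates have polynomial bit length. By Lemma~\ref{lem:delay}, in iteration $t_\nu=Lp_\nu$ the switch points of the carriers of $X_i$ encode cell $i$ of $C_\nu$. The initial centers are anchors, so Lemma~\ref{lem:distinct} makes the points distinct and integral.
\end{proof}

\subsection{Complexity Results}\label{sec:complexity}
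From now on $\TM$ decides a PSPACE-complete language. The answer switch $e^*$ carries $\neg d_m$ with a delay. It starts at $1$, so its head owns it. If $\TM$ rejects, it never changes. If $\TM$ accepts, it changes once and then stays with its tail.

\begin{theorem}\label{thm:pspace}
Co-clustering, relocation, and reconfiguration are PSPACE-complete for Lloyd's method in the plane. This holds for distinct unweighted integer points, with initial centers among them, and for runs without ties or empty clusters.
\end{theorem}
\begin{proof}
Membership was noted in Section~\ref{sec:prelim}. For relocation, ask about a switch point of $e^*$. For co-clustering, ask about that point and an anchor of the tail of $e^*$.

For reconfiguration, note that the final signals are known in advance if $\TM$ accepts. All clock signals and all $u_i,h_i,d_0$ equal $1$, the blocks $Y_i$ are zero, and the blocks $X_i$ encode the unique accepting configuration. These values determine all switches, and so give a partition computable in polynomial time. If $\TM$ rejects, the final clustering differs from this partition at $e^*$.
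\end{proof}

\begin{theorem}\label{thm:approx}
For Lloyd's method on $N$ distinct unweighted points in the plane, with $k$ initial centers among them, it is PSPACE-hard to approximate
\begin{itemize}\setlength\itemsep{0em}
\item[(a)] the number of iterations within a factor $2^{\varepsilon k}$, for some constant $\varepsilon>0$;
\item[(b)] the final cost within a factor $2^{\pi(N)}$, for any fixed polynomial $\pi$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) If $\TM$ accepts, $e^*$ changes after more than $2^m$ iterations. If $\TM$ rejects, then by~\eqref{eq:rate} and Lemma~\ref{lem:clock} all signals are constant from round $m+10T+3$ on. The method then stops within $L(m+10T+5)$ iterations. Since $L$ does not depend on $m$, we can choose $m=\Theta(n)$ so that this bound is at most $2^{m/2}$. The two cases differ by a factor $2^{m/2}=2^{\Omega(k)}$.

(b) Start from the instance of Theorem~\ref{thm:sim} before perturbation, with $N_0$ points. Let $S$ be the port \Out\ of module $m$. Its only switch is $e^*$, whose points lie directly above $S$. The center of $S$ is exactly $S$ while it owns $e^*$. It drops vertically by a computable rational $\delta>0$ when it loses $e^*$. Every other site $A$ is at least $\lambda^m$ higher than $S$ and has $\sigma_A\le\lambda^m$. By Lemma~\ref{lem:real}, its center stays higher than $S$.

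Choose $B\ge1$ so that all points lie within distance $B$ of $S$, and let $Z\ge10(N_0+1)B$ be an integer. Add the two points
\[ U=S-(0,Z),\qquad V=U-(0,2Z-\delta),\]
and one more center, initially at $U$. In the first iteration this center takes $U$ and $V$ and moves to their midpoint, at distance $Z-\delta/2$ from each. It is too far away to attract an old point. While $S$ owns $e^*$, all old centers are at distance at least $Z$ from $U$, so the simulation is undisturbed. If $\TM$ rejects, the final cost is therefore at least $2(Z-\delta/2)^2\ge Z^2$.

If $\TM$ accepts, the center of $S$ eventually comes to distance $Z-\delta$ from $U$ and captures it. The added center then moves to $V$. The center of $S$ moves to a point at distance at least $Z/(N_0+1)-B\ge9B$ from $S$, and at distance at most $\frac{N_0}{N_0+1}(Z+B)\le Z-9B$ from $U$. The other old centers are still within $B$ of $S$. In the next iteration all old points go to those centers, while $U$ and $V$ become singleton clusters. The cost is now at most $4N_0B^2$, and it never increases.

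The number of points does not depend on $Z$. So an integer $Z$ of polynomial bit length makes the ratio of the two costs exceed $2^{2\pi(N)+2}$. Finally, apply Lemma~\ref{lem:distinct}. There is no tie up to and including the capture of $U$. The estimates after the capture have slack of order $B$, so they survive the perturbation. The perturbation changes the ratio of the two bounds by a factor less than $4$.
\end{proof}

\section{Seeding and Spread}\label{sec:ext}

\para{Random Seeding.}
The $k$-means++ procedure~\cite{AV07} chooses the initial centers among the points, one at a time. For weighted points, the first center is drawn with probability proportional to weight. Each later center is drawn with probability proportional to weight times squared distance from the nearest center already chosen.

\begin{corollary}\label{cor:seed}
Consider $O(k)$ points in the plane with integer weights written in binary, two of which are marked. Run Lloyd's method after $k$-means++ seeding. It is PSPACE-hard to distinguish whether the marked points end in the same cluster with probability at least $1-2^{-k}$ or at most $2^{-k}$.
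\end{corollary}
\begin{proof}
Use the instance of Lemma~\ref{lem:real}, recording multiplicities as weights. That lemma holds for every $H\ge K^{c_0}$. The total weight $\Lambda$ of the non-anchor points does not depend on $H$. Neither does an upper bound $B$ on the diameter, nor the smallest distance $\sigma\le B$ between sites. Suppose fewer than $k$ centers have been chosen, all at sites. Then the next center fails to be a new site with probability at most $\Lambda B^2/(H\sigma^2)$. Choose $H$, of polynomial bit length, to make this at most $2^{-k}/k$. With probability at least $1-2^{-k}$, the seeds are exactly the sites. The run is then the one analyzed above, and we mark the two points used for co-clustering in Theorem~\ref{thm:pspace}.
\end{proof}

\para{Small Spread.}
The \emph{spread} of a point set is the ratio of its largest to its smallest pairwise distance. Our planar instances have exponential spread. One more dimension removes this, by a lifting due to Arthur and Vassilvitskii~\cite{AV06} that is also used in~\cite{Vattani}.

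\begin{corollary}\label{cor:spread}
Co-clustering, relocation, and reconfiguration are PSPACE-complete for $N$ unweighted points in $\mathbb{R}^3$ with spread $O(N)$.
\end{corollary}
\begin{proof}
Take the planar instance of Theorem~\ref{thm:pspace}, and let the integer $B$ bound its diameter. Replace its $i$th point by two copies at heights $iB$ and $-iB$, and keep the initial centers at height $0$. All pairwise distances lie between $B$ and $O(NB)$. While the centers are at height $0$, each copy has the same nearest center as the original point. So the two copies stay together, the means stay at height $0$, and the run mirrors the planar one.
\end{proof}

\section{Conclusion and Future Work}
Two dimensions suffice for Lloyd's method to carry out arbitrary polynomial-space computation on unweighted points. Unless $\mathrm{P}=\mathrm{PSPACE}$, no polynomial-time algorithm predicts its output in the plane, or even estimates the cost of that output within an exponential factor. Several questions remain.

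\begin{itemize}\setlength\itemsep{0em}
\item Corollary~\ref{cor:seed} needs exponentially large weights. Is prediction after $k$-means++ seeding hard for unweighted points?
\item Our unweighted instances have $O(n)$ clusters, but the number of points is a polynomial of high degree. Do $O(n)$ points suffice?
\item Is prediction PSPACE-complete for planar inputs of polynomial spread?
\item Our wires rely on all points being reassigned at once. Can a similar construction be carried out in the plane for Hartigan's method, which moves one point at a time?
\end{itemize}

\end{document}
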